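# Jónsson lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** An infinite lattice is *Jónsson* if each of its proper sublattices has smaller cardinality. Whaley proved in 1969 that no Jónsson lattice has regular cardinality. We settle the singular case: a Jónsson lattice of cardinality κ exists if and only if κ is singular and there is a Jónsson algebra of cardinality κ. In particular, if V = L, then Jónsson lattices exist in every singular cardinality. Our examples are simple and have length 4. We also prove in ZFC that no Jónsson lattice is modular or has length less than 4.

## 1. Introduction

A *Jónsson algebra* is an infinite algebra with countably many finitary operations and no proper subalgebra of the same cardinality. Jónsson asked in which cardinalities such algebras exist. The question has also been studied within the classical varieties; see [1, 3]. For example, Corson [2] proved that every uncountable cardinality of a Jónsson algebra is the cardinality of a Jónsson group.

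For lattices, the best previous result is the following. It is also the result recorded for lattices by DuBeau and Kearnes [3].

**Whaley's theorem [7].** *Every lattice of infinite regular cardinality has a proper sublattice of the same cardinality.*

To our knowledge the singular case has remained open, and no Jónsson lattice has been constructed under any set-theoretic hypothesis. We prove the following three theorems in ZFC. The *length* of a lattice is the largest number of strict steps in a chain.

**Theorem 1.** *For an infinite cardinal κ, the following are equivalent.*

1. *There is a Jónsson lattice of cardinality κ.*
2. *κ is singular and there is a Jónsson algebra of cardinality κ.*
3. *There are $2^\kappa$ pairwise nonisomorphic simple Jónsson lattices of cardinality κ and length 4.*

**Theorem 2.** *No lattice of length at most 3 is Jónsson.*

**Theorem 3.** *No modular lattice is Jónsson.*

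Keisler and Rowbottom showed that if V = L, then there are Jónsson algebras of all infinite cardinalities. By a theorem of Kunen, it suffices that $0^\#$ does not exist; see [6, §§8, 21]. This gives:

**Corollary.** *If $0^\#$ does not exist, and in particular if V = L, then the cardinalities of Jónsson lattices are exactly the singular cardinals.*

We do not claim that ZFC alone yields a Jónsson lattice. By Theorem 1, that is exactly the set-theoretic question whether ZFC yields a Jónsson algebra of some singular cardinality.

### The method

Our use of blocks parallels the treatment of singular cardinals by Goldstern and Shelah [4]. From a poset of singular strong limit cardinality κ they extract a *canonical family* of cf κ blocks, with sizes tending to κ, such that the order between two blocks depends only on their indices. Maps can then be prescribed independently on the blocks. When cf κ is uncountable, they use one small block to encode the indices of the others. They conclude that there are too many monotone maps for all of them to be polynomials.

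We instead build a lattice around a canonical family of antichains, so that operations prescribed on the blocks *are* lattice polynomials, with only cf κ coefficients in total. A configuration of size cf κ forces every sublattice of size κ to contain the coefficients for unboundedly many blocks. A small part of each block encodes the indices of all the others, and this lets the sublattice reach the remaining blocks.

We also use two classical devices: computing an operation by incidences, as in nets and von Staudt's constructions, and extending partial planes freely, as in Hall [5].

**Notation.** From now on κ is singular and $\theta=\operatorname{cf}\kappa$. Fix a strictly increasing sequence of cardinals $(\kappa_i)_{i<\theta}$ with $\kappa_0\ge\theta$ and supremum κ. A set is *small* if its cardinality is less than κ.

## 2. The construction

Throughout Sections 2 and 3, fix a Jónsson algebra with universe κ. Fix also a simple graph Γ on κ, which is used only to obtain many nonisomorphic examples.

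### 2.1. Coding the algebra

Call $R\subseteq\kappa^3$ *Latin* if distinct members of $R$ agree in at most one coordinate. A set $X\subseteq\kappa$ is *closed under $R$* if $(x,y,z)\in R$ and $x,y\in X$ imply $z\in X$.

Choose an injection $\pi:\kappa^2\to\kappa$ with $\pi(x,x)\ne x$ for all $x$. Define injections $\pi_k:\kappa^k\to\kappa$ by $\pi_1(x)=x$ and $\pi_{k+1}(\bar x,y)=\pi(\pi_k(\bar x),y)$. Regard constants as constant unary operations. Each $k$-ary operation of the algebra then has the form $g\circ\pi_k$ for some $g:\kappa\to\kappa$. Choose one such $g$ for each operation, and list them as $g_2,g_3,\dots$, allowing repetitions. Put

$$
\begin{aligned}
R_0&=\{(x,y,\pi(x,y)):x,y<\kappa\},\\
R_1&=\{(z,z,z):z=\pi(x,y)\text{ for some }x,y\text{ adjacent in }\Gamma\},\\
R_n&=\{(x,x,g_n(x)):g_n(x)\ne x\}\qquad(n\ge2).
\end{aligned}
$$

These relations are Latin, and a nonempty set closed under all of them is a subalgebra. Hence:

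$$
\text{if }X\subseteq\kappa\text{ has size }\kappa\text{ and is closed under all }R_n,\text{ then }X=\kappa. \tag{1}
$$

### 2.2. A partial plane

A *partial plane* is an incidence structure in which every line has at least two points and two distinct points lie on at most one common line. A set of points and lines is *closed* if it contains the line through any two of its points and the common point of any two of its lines, whenever these exist.

We first define the *base* partial plane $\Pi_0$. Each point $p$ has a *support* $\sigma(p)\subseteq\theta$ with one or two elements. The base points are:

- the *large points* $(i,n,r)$, for $i<\theta$, $n<\omega$ and $r\in\{1,2,3\}$, with *level* $i$ and support $\{i\}$;
- a point $c_{uv}$ with support $\sigma(u)\cup\sigma(v)$, for each unordered pair of large points $u=(i,n,r)$, $v=(j,m,r')$ with $(i,n)\ne(j,m)$;
- points $w_i$ and $k_i$ with support $\{i\}$, for $i<\theta$.

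The base lines are:

- the *operation lines* $\{(i,n,1),(i,n,2),(i,n,3)\}$;
- the *transfer lines* $\{u,v,c_{uv}\}$;
- the *key lines* $\{k_i,k_j\}$, for $i\ne j$.

The support $\sigma(e)$ of a base line $e$ is the union of the supports of its base points. Only countably many base points have support inside any given finite set.

**Lemma 4.** *There is a partial plane Π of size θ that contains $\Pi_0$, with the same incidences between base elements, and has the following properties.*

**(a)** *Each new line contains at most one base point. For any two points, some base line contains neither.*

**(b)** *The only closed set containing all base points is Π.*

**(c)** *Suppose that a closed set $H$ contains infinitely many base lines with pairwise disjoint supports. Then, for every base line $e\in H$, every base point $t$ with $\sigma(t)\subseteq\sigma(e)$ belongs to $H$.*

*Proof.* Extend $\Pi_0$ in four steps.

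1. For each unordered pair of base lines $e,f$ with disjoint supports, add a point $q_{ef}$ on $e$ and $f$. Call it a *crossing*, and give it support $\sigma(e)\cup\sigma(f)$.
2. Join each pair of crossings with disjoint supports by a new line.
3. For each set $Q$ of four crossings with pairwise disjoint supports, take a copy $\Pi_Q$ of the projective plane over ℚ. Identify the vertices of a quadrangle in $\Pi_Q$ with $Q$, and its six sides with the corresponding lines from step 2. All other points and lines of $\Pi_Q$ are new, and we call them *private* to $Q$.
4. For each such $Q$ and each base point $t$ with $\sigma(t)\subseteq\bigcup_{q\in Q}\sigma(q)$, choose a line $\ell_{Q,t}$ of $\Pi_Q$ that misses $Q$, using different lines for different $t$. Put $t$ on $\ell_{Q,t}$.

Step 4 is possible because only countably many $t$ are involved and infinitely many lines of $\Pi_Q$ miss $Q$.

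Steps 1 and 2 give a partial plane. Indeed, base lines with disjoint supports did not meet before step 1, and crossings with disjoint supports were not collinear before step 2.

Suppose that in the final structure two distinct points $p,p'$ lie on two distinct lines $\ell,\ell'$. Steps 3 and 4 add no incidence between non-private elements, and a private line contains at most one non-private point. So we may assume that $p$ is private to some $Q$. Then $\ell,\ell'$ are lines of $\Pi_Q$, and hence $p'\notin\Pi_Q$.

A base point lies on at most one line of $\Pi_Q$. Therefore $p'$ is private to some $Q'\ne Q$, and $\ell,\ell'$ are sides of both $Q$ and $Q'$. They do not share a vertex, since their common point in $\Pi_Q$ is $p$. Thus the four crossings on them form both $Q$ and $Q'$, a contradiction. So Π is a partial plane, and it has size θ.

The first assertion of (a) is clear. For the second, note that private points lie on no base line, and take an operation line whose level is outside the supports of the given non-private points.

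Property (b) follows from the classical fact that the projective plane over ℚ is generated by any of its quadrangles.

For (c), supports are finite, so we can choose base lines $f_1,\dots,f_9\in H$ such that $e,f_1,\dots,f_9$ have pairwise disjoint supports. Put

$$
Q=\{q_{ef_1},q_{f_2f_3},q_{f_4f_5},q_{f_6f_7}\},\qquad
Q'=\{q_{ef_1},q_{f_2f_3},q_{f_4f_5},q_{f_8f_9}\}.
$$

Both sets lie in $H$, and hence so do $\Pi_Q$ and $\Pi_{Q'}$. The distinct lines $\ell_{Q,t},\ell_{Q',t}\in H$ meet in $t$. ∎

### 2.3. The lattice

Give each point $p$ of Π a *fibre* $F_p$, with different fibres disjoint. For a large point $u$ of level $i$, let

$$F_u=\{x^u:x<\kappa_i\}$$

be a copy of $\kappa_i$, and call it a *large fibre*. For every other point $p$, let $F_p=\{p\}$. Put $\Omega=\bigcup_pF_p$, and for each line ℓ of Π put $F_\ell=\bigcup_{p\in\ell}F_p$.

Write $u_i=(i,0,1)$. The following subsets of Ω are called *triples*.

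- **Type 1:** $\{x^{(i,n,1)},y^{(i,n,2)},z^{(i,n,3)}\}$, where $(x,y,z)\in R_n$ and $x,y,z<\kappa_i$.
- **Type 2:** $\{x^u,x^v,c_{uv}\}$, whenever all three entries are defined.
- **Type 3:** $\{j^{u_i},w_i,k_j\}$, where $i,j<\theta$.

A triple of type 1 or 2 is contained in $F_e$ for the corresponding operation or transfer line $e$. We say that it *lies over* $e$.

We record three facts about intersections.

- A triple meets each fibre in at most one element.
- A triple meets $F_\ell$ in at most one element unless it lies over ℓ. For types 1 and 2, this holds because two lines share at most one point. For type 3, it holds because $u_i,w_i,k_j$ are pairwise non-collinear, by Lemma 4(a).
- Distinct triples share at most one element. For triples over the same operation line, this is the Latin property. It is immediate for triples over the same transfer line, and for two triples of type 3. All other cases follow from the preceding fact.

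Let $L$ consist of the following subsets of Ω, ordered by inclusion.

| Rank | Members |
|---|---|
| 0 | ∅ |
| 1 | all singletons |
| 2 | all large fibres and all triples |
| 3 | all $F_\ell$, for lines ℓ of Π |
| 4 | Ω |

The three facts, together with the fact that Π is a partial plane, show that $L$ is closed under intersections and that strict inclusion increases rank. In particular, no $F_\ell$ is contained in a triple: that triple would lie over ℓ, and $F_\ell$ would then be infinite.

So $L$ is a lattice whose meet is intersection. It has cardinality κ and length 4, and each nonempty member is a finite join of singletons. We use the following rules for joins.

**(J1)** Two distinct singletons contained in a member $A$ of rank 2 have join $A$.

**(J2)** Two distinct triples over $e$ have join $F_e$.

**(J3)** If $p,q$ are distinct points on ℓ, then $F_p\vee F_q=F_\ell$.

The first two follow by comparing ranks. If (J3) failed, the join would be a member of rank 2 inside $F_\ell$ containing two whole fibres. It would have to be a triple over ℓ, but such a triple contains at most one whole fibre.

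## 3. Proof of Theorem 1

**Proposition 5.** *$L$ is a Jónsson lattice.*

*Proof.* Let $S$ be a sublattice of size κ. Let $H$ be the set of all points and lines $h$ of Π with $F_h\in S$. By (J3), and since meets are intersections, $H$ is closed.

The *cell* of a large point $u$ is the set of singletons contained in $F_u$. The cell of an operation or transfer line is the set of triples over it. There are θ cells, and they cover all but θ members of $L$. The cell of $h$ has size at most $\kappa_{\min\sigma(h)}$. By (J1) and (J2),

$$
\text{if }S\text{ contains two members of the cell of }h,\text{ then }h\in H. \tag{2}
$$

**Step 1. For every $\gamma<\theta$, $H$ contains a base line $e$ with $\min\sigma(e)>\gamma$.**

The cells of those $h$ with $\min\sigma(h)\le\gamma$ have total size at most $\kappa_\gamma$. So $S$ has κ members in the other cells. By (2), $H$ contains either a line as required or a large point $u$ of level greater than γ.

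In the second case, repeat the argument with the level of $u$ in place of γ. We obtain either a line as required or a large point $v\in H$ of still higher level. In the latter case the transfer line through $u$ and $v$ is as required.

It follows that $H$ satisfies the hypothesis of Lemma 4(c). Let $I$ be the set of levels of the large points in $H$. By Lemma 4(c),

$$
\sigma(e)\subseteq I\quad\text{for every base line }e\in H. \tag{3}
$$

In particular, $I$ is unbounded in θ. For distinct $i,j\in I$, the closed set $H$ contains a transfer line with support $\{i,j\}$. Another application of Lemma 4(c) gives:

$$
\text{every base point with support contained in }I\text{ belongs to }H. \tag{4}
$$

Define

$$X=\{x<\kappa:\{x^u\}\in S\text{ for some large point }u\in H\}.$$

**Step 2. $|X|=\kappa$.**

By (2), all but at most θ members of $S$ lie in cells of elements of $H$. Suppose that $T\in S$ is a triple over $e\in H$ and $x^u\in T$. Then $u\in H$ by (3) and (4), and $\{x^u\}=T\cap F_u\in S$. So $x\in X$.

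Thus all but at most θ members of $S$ are finite sets made up of non-large points and elements $x^u$ with $x\in X$. There are at most $|X|+\theta$ such sets. Hence $|X|=\kappa$.

**Step 3. If $x\in X$, $v$ is a large point of level $i\in I$, and $x<\kappa_i$, then $\{x^v\}\in S$.**

Choose $u\in H$ with $\{x^u\}\in S$. If $u$ and $v$ lie on different operation lines, then (4) and (J1) give

$$\{x^v\}=\bigl(\{x^u\}\vee\{c_{uv}\}\bigr)\wedge F_v\in S.$$

Otherwise apply this formula twice, passing through a large point on another operation line of level $i$.

**Step 4. $X=\kappa$.**

Suppose that $(x,y,z)\in R_n$ and $x,y\in X$. Choose $i\in I$ with $x,y,z<\kappa_i$. By Step 3, (4) and (J1),

$$\{z^{(i,n,3)}\}=\bigl(\{x^{(i,n,1)}\}\vee\{y^{(i,n,2)}\}\bigr)\wedge F_{(i,n,3)}\in S.$$

So $X$ is closed under every $R_n$, and (1) applies.

**Step 5. $S=L$.**

Choose distinct $i,i'\in I$. For every $j<\theta$, Steps 3 and 4 and (4) give

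$$\{k_j\}=\bigl(\{j^{u_i}\}\vee\{w_i\}\bigr)\wedge\bigl(\{j^{u_{i'}}\}\vee\{w_{i'}\}\bigr)\in S.$$

Thus all key lines belong to $H$, and $I=\theta$ by (3). By (4) and Lemma 4(b), $H=\Pi$. Together with Steps 3 and 4, this shows that $S$ contains every singleton. Therefore $S=L$. ∎

**Proposition 6.** *$L$ is simple, and its isomorphism type determines that of Γ.*

*Proof.* A nontrivial congruence identifies some $A\subsetneq B$. Taking $\alpha\in B\setminus A$, we get $\{\alpha\}\equiv\emptyset$. Given $\beta\in\Omega$, use Lemma 4(a) to find a line $e$ with $\alpha,\beta\notin F_e$. Then $F_e\equiv F_e\vee\{\alpha\}=\Omega$, and meeting with $\{\beta\}$ gives $\emptyset\equiv\{\beta\}$. So the congruence identifies everything.

We now recover Γ. The lattice determines Ω as its set of atoms, and each member of $L$ as the set of atoms below it. The large fibres are the infinite members that are neither coatoms nor the top. The triples of types 1 and 2 are the finite members meeting exactly three and exactly two large fibres, respectively.

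On the union of the large fibres, consider the equivalence relation generated by lying in a common triple of type 2. Its classes are the sets

$$C_x=\{x^u:x^u\text{ is defined}\}\qquad(x<\kappa).$$

Call a class *marked* if it contains a whole triple of type 1. Only $R_1$ has constant triples. So $C_z$ is marked exactly when $z=\pi(x,y)$ for some adjacent $x,y$.

Call an atom *repeated* if it belongs to more than one triple of type 1. In a triple coming from $R_n$ with $n\ge1$, neither of the first two entries is repeated. In a triple coming from $(x,y,\pi(x,y))\in R_0$, the third entry is never repeated, while the first two are repeated at all sufficiently high levels.

Consequently, $x$ and $y$ are adjacent exactly when some triple of type 1 consists of a repeated atom of $C_x$, a repeated atom of $C_y$, and an atom of a marked class. ∎

There are $2^\kappa$ nonisomorphic graphs on κ, so condition 2 of Theorem 1 implies condition 3. Trivially 3 implies 1. Finally, 1 implies 2 by Whaley's theorem, since a Jónsson lattice is a Jónsson algebra. This proves Theorem 1. ∎

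## 4. Proof of Theorem 2

Suppose that $L$ is a Jónsson lattice of length at most 3. By Whaley's theorem, its cardinality κ is singular. We use two elementary facts:

- A union of fewer than θ small sets is small.
- If λ is regular and $\theta<\lambda<\kappa$, then every λ-indexed family of small sets has a subfamily of size λ with small union. Indeed, λ of the sets have size at most one fixed $\kappa_i$.

Let $G$ be the comparability graph on $L\setminus\{0,1\}$, and let $N(v)$ be the set of neighbours of $v$. This poset has no three-element chain, so $G$ is bipartite. A common neighbour of two distinct vertices is their join or their meet, and it is unique.

Call a set $W$ of vertices *closed* if it contains every common neighbour of two of its members. In that case $W\cup\{0,1\}$ is a sublattice. Deleting a vertex with at most one neighbour in $W$ leaves a closed set. Hence:

$$
\text{in a closed set of size }\kappa,\text{ every vertex has at least two neighbours in the set.} \tag{5}
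$$

Each star $\{v\}\cup N(v)$ is closed, so every $N(v)$ is small.

**Claim A. Every ball of radius 2 in $G$ is small.**

Suppose that the set $T$ of vertices at distance 2 from $v$ has size κ. Each $y\in T$ has a unique neighbour in $N(v)$, its *parent*. Let $C(y)$ consist of $y$ and the vertices of $T$ that share with $y$ a neighbour outside $N(v)$.

A vertex outside $N(v)$ has at most one neighbour in $T$ with any given parent. So $|C(y)|\le1+|N(y)|\cdot|N(v)|<\kappa$.

Recursively choose $Y_i\subseteq T$ for $i<\theta$ so that:

- $|Y_i|\ge\kappa_i$, and all members of $Y_i$ have the same parent;
- $\bigcup_{y\in Y_i}C(y)$ is small;
- $Y_i$ avoids $C(y)$ for all $y\in\bigcup_{j<i}Y_j$.

At stage $i$ the forbidden set is small. Take λ other members of $T$, where $\lambda<\kappa$ is regular and exceeds $\kappa_i$ and $|N(v)|$. Then thin them out to satisfy the first two conditions.

The set $\{v\}\cup N(v)\cup\bigcup_iY_i$ is closed and has size κ. Each member of $Y_0$ has only one neighbour in it, contrary to (5).

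**Claim B. For some infinite $\mu<\kappa$, at most μ vertices have degree greater than μ.**

It suffices to find $\mu<\kappa$ for which these vertices form a small set, since we can then increase μ. Suppose that there is no such μ.

Recursively choose stars $W_i=\{v_i\}\cup Y_i$ for $i<\theta$, with $Y_i\subseteq N(v_i)$ and $|Y_i|\ge\kappa_i$. We require that the set $E_i$ of vertices within distance 2 of $W_i$ be small, and that $W_i$ avoid $E=\bigcup_{j<i}E_j$.

To do this, take a regular $\lambda<\kappa$ exceeding $\kappa_i$ and $|E|$, and a vertex $v_i\notin E$ of degree greater than λ. Choose λ of its neighbours outside $E$, and thin them out using Claim A.

Different stars are at distance at least 3, so their union is closed. It has size κ, contrary to (5).

**Conclusion.** Take μ as in Claim B, and let $D$ be the set of vertices of degree greater than μ. Each component of $G-D$ has size at most μ, so there are κ components. At most μ of them contain a common neighbour of two vertices of $D$. Deleting any other component from $G$ leaves a proper closed set of size κ, a contradiction. ∎

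## 5. Proof of Theorem 3

Let $L$ be modular. For $c\le d$, define the projection onto $[c,d]$ by

$$\varphi_{c,d}(x)=(x\vee c)\wedge d=(x\wedge d)\vee c.$$

It is monotone and fixes $[c,d]$. Moreover,

$$
\varphi_{c',d'}\circ\varphi_{c,d}=\varphi_{c',d'}\qquad\text{whenever }c\le c'\le d'\le d. \tag{6}
$$

We use the standard isomorphisms $[x\wedge y,x]\to[y,x\vee y]$, $u\mapsto u\vee y$, freely.

Fix $a\in L$ and an infinite cardinal μ with $|{\downarrow}a|,|{\uparrow}a|\le\mu$. If $b=\varphi_{c,d}(a)$, then $[c,b]\cong[a\wedge c,a\wedge d]$ and $[b,d]\cong[a\vee c,a\vee d]$. Hence

$$
|[c,b]|\le\mu\quad\text{and}\quad|[b,d]|\le\mu. \tag{7}
$$

**Lemma 7.** *Suppose that $B=\varphi_{c,d}(a)$ has more than μ complements in $[c,d]$. If $\varphi_{c,d}(s)=\varphi_{c,d}(t)=c$, then $\varphi_{c,d}(s\vee t)$ is not a complement of $B$ in $[c,d]$.*

*Proof.* Suppose that it is. After replacing $s,t$ by $s\vee c,t\vee c$, we have $s\wedge d=t\wedge d=c$ and $((s\vee t)\wedge d)\vee B=d$.

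Put $v=(s\vee d)\wedge(t\vee d)$. Modularity gives $(s\wedge v)\vee(t\wedge v)=(s\vee t)\wedge v$. After replacing $s,t$ by $s\wedge v,t\wedge v$, we may therefore assume that

$$s,t\text{ are complements of }d\text{ in }[c,v],\qquad s\vee t\vee B=v.$$

Put $b=\varphi_{c,v}(a)$, so that $B\le b$. We shall contradict (7) by finding more than μ elements of $[b,v]$.

If $x$ is a complement of $B$ in $[c,d]$ and $r$ is a complement of $d$ in $[c,v]$, then modularity gives

$$
(x\vee r)\wedge d=x,\qquad x\vee r\text{ is a complement of }B\text{ in }[c,v]. \tag{8}
$$

By (7), there are more than μ complements $x$ of $B$ in $[c,d]$ for which the pair $\bigl((x\vee s)\wedge b,\ (x\vee t)\wedge b\bigr)$ is the same. Fix one of them, $y$. The intervals $[c,y]\cong[B,d]$ and $[y,d]\cong[c,B]$ have size at most μ. So among these complements there is a set $X$, with $|X|>\mu$, on which

$$x\wedge y=c_1\quad\text{and}\quad x\vee y=d_1$$

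are constant.

For $x\in X$ we have $b\wedge(x\vee s)\le(x\vee s)\wedge(y\vee s)=c_1\vee s$. By (8), $b=B\vee(b\wedge(x\vee s))$. The same argument applies to $t$, so

$$
b\le(B\vee c_1\vee s)\wedge(B\vee c_1\vee t). \tag{9}
$$

Put $r=(t\vee B)\wedge(y\vee s)$. Modularity gives

$$r\vee B=t\vee B,\qquad r\vee s=y\vee s,\qquad r\wedge d=B\wedge y=c.$$

In particular, $r$ is a complement of $d$ in $[c,v]$. Fix $x_0\in X$ and put $h=x_0\vee r$. Then $h\wedge B=c$ by (8), and $h\vee s=d_1\vee s$. For $x\in X$ define

$$\psi(x)=\bigl((x\vee s)\wedge h\bigr)\vee B.$$

We have $\psi(x)\wedge h=(x\vee s)\wedge h$. Joining this with $s$ gives $x\vee s$, and then meeting with $d$ gives $x$. So ψ is injective.

Finally, $u\mapsto u\vee B$ is an isomorphism from $[c,y\vee s]$ onto $[B,v]$. Using this and (9),

$$
\psi(x)\ge\bigl((c_1\vee s)\wedge(c_1\vee r)\bigr)\vee B
=(c_1\vee s\vee B)\wedge(c_1\vee t\vee B)\ge b.
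$$

Thus ψ injects $X$ into $[b,v]$, contrary to (7). ∎

Call a sublattice $M$ *full* if it satisfies both of the following:

- ${\downarrow}a\cup{\uparrow}a\subseteq M$;
- whenever $c\le d$ lie in $M$ and $\varphi_{c,d}(a)$ has at most μ complements in $[c,d]$, all these complements lie in $M$.

Every set of size at most μ lies in a full sublattice of size at most μ. Unions of nonempty chains of full sublattices are full.

The *sections* of $z\in L$ are the elements

$$z_{e,f}=\varphi_{e,f}(z),\qquad z\wedge a\le e\le a\le f\le z\vee a.$$

They satisfy $z_{e,f}\wedge a=e$ and $z_{e,f}\vee a=f$.

**Lemma 8.** *Let $M$ be full and $z\notin M$. There is a set $U\ni z$ such that $L\setminus U$ is a sublattice and, for each $s\in U$, there are $c\le d$ in $M$ for which $\varphi_{c,d}(s)$ is a section of $z$ outside $M$.*

*Proof.* Consider pairs $(I,\Phi)$, where $I$ is an ideal of $[z\wedge a,a]$, Φ is a filter of $[a,z\vee a]$, and $z_{e,f}\notin M$ for all $e\in I$ and $f\in\Phi$. One such pair is $(\{z\wedge a\},\{z\vee a\})$. By Zorn's lemma, choose a maximal pair. Put

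$$U=\{s:\varphi_{c,d}(s)=z_{e,f}\text{ for some }c\le d\text{ in }M,\ e\in I,\ f\in\Phi\}.$$

Then $z\in U$ and $U\cap M=\emptyset$. The definitions are self-dual, so it suffices to show that $L\setminus U$ is closed under joins.

Suppose that $s,t\notin U$, but $w=\varphi_{c,d}(s\vee t)=z_{e,f}$ witnesses $s\vee t\in U$. Replacing $c,d$ by $c\vee e,d\wedge f$, we may assume that

$$e\le c\le w\le d\le f.$$

Put $s_0=\varphi_{c,d}(s)$ and $t_0=\varphi_{c,d}(t)$. Both lie in $[c,w]$.

Let $g=s_0\vee a$. Then $z_{e,g}=w\wedge g=s_0\vee(w\wedge a)=s_0$. Since $s\notin U$, we have $g\notin\Phi$. By maximality, $z_{e',f'\wedge g}\in M$ for some $e'\in I$ and $f'\in\Phi$. By (6), this persists when $e'$ increases or $f'$ decreases.

For $e'\ge e$ we have $z_{e',f'\wedge g}=\varphi_{e',f'}(s_0)$. The same argument applies to $t$. So there are $e'\in I$ and $f'\in\Phi$, with $e\le e'$ and $f'\le f$, such that

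$$
\varphi_{e',f'}(s_0),\ \varphi_{e',f'}(t_0)\in M. \tag{10}
$$

Put

$$e''=e'\wedge d\in I,\qquad f''=f'\vee c\in\Phi,\qquad c_1=c\vee e'',\qquad d_1=d\wedge f''.$$

Then $c\le c_1\le d_1\le d$ and $c_1,d_1\in M$. For $u\in[c,d]$, modularity gives

$$\varphi_{c_1,d_1}(u)=(u\vee e'')\wedge f''=\varphi_{c,d}\bigl(\varphi_{e',f'}(u)\bigr).$$

By (6) and (10), $\varphi_{c_1,d_1}$ sends $s$ and $t$ into $M$. It sends $s\vee t$ to $w'=z_{e'',f''}$, which is not in $M$.

Let $c_2=\varphi_{c_1,d_1}(s)\vee\varphi_{c_1,d_1}(t)$. Then $c_2\in M$ and $c_1\le c_2\le w'$, so

$$\varphi_{c_2,d_1}(s)=\varphi_{c_2,d_1}(t)=c_2,\qquad\varphi_{c_2,d_1}(s\vee t)=w'.$$

Since $w'\wedge a=e''\le c_2$ and $w'\vee a=f''\ge d_1$, the element $w'$ is a complement of $\varphi_{c_2,d_1}(a)$ in $[c_2,d_1]$. As $M$ is full and $w'\notin M$, there are more than μ such complements. This contradicts Lemma 7. ∎

*Proof of Theorem 3.* Suppose that $L$ is modular and Jónsson. By Whaley's theorem, its cardinality κ is singular. Choose $a\in L$ that is neither least nor greatest. Then ${\downarrow}a$ and ${\uparrow}a$ are proper sublattices, so we can choose μ as above with $\theta\le\mu<\kappa$. Note that $\mu^+<\kappa$.

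Build a continuous increasing chain $(M_\alpha)_{\alpha<\mu^+}$ of full sublattices of size at most μ, with elements $z_\alpha\in M_{\alpha+1}\setminus M_\alpha$. Apply Lemma 8 to $M_\alpha$ and $z_\alpha$ to obtain $U_\alpha$.

Each $L\setminus U_\alpha$ is a proper sublattice, and hence small. Since $\theta\le\mu$, there are $i<\theta$ and a stationary set $E\subseteq\mu^+$ of nonzero limit ordinals such that $|L\setminus U_\alpha|\le\kappa_i$ for all $\alpha\in E$. As $\kappa_i\cdot\mu^+<\kappa$, some element $s$ belongs to every $U_\alpha$ with $\alpha\in E$.

All sections of $z_\alpha$ lie in $M_{\alpha+1}$. So for each $\alpha\in E$ there are $c_\alpha\le d_\alpha$ in $M_\alpha$ with

$$\varphi_{c_\alpha,d_\alpha}(s)\in M_{\alpha+1}\setminus M_\alpha.$$

These values are distinct, so the pairs $(c_\alpha,d_\alpha)$ are distinct. By continuity and Fodor's lemma, however, $\mu^+$ of these pairs lie in $M_\beta\times M_\beta$ for a single β. This is impossible, since $|M_\beta|\le\mu$. ∎

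## References

[1] E. Coleman, *Jonsson groups, rings and algebras*, Irish Math. Soc. Bull. **36** (1996), 34–45.

[2] S. M. Corson, *Jónsson groups of various cardinalities*, arXiv:2101.11035.

[3] J. DuBeau and K. A. Kearnes, *An uncountable Jónsson algebra in a minimal variety*, Proc. Amer. Math. Soc. **148** (2020), 1765–1775.

[4] M. Goldstern and S. Shelah, *Order polynomially complete lattices must be LARGE*, arXiv:math/9707203.

[5] M. Hall, *Projective planes*, Trans. Amer. Math. Soc. **54** (1943), 229–277.

[6] A. Kanamori, *The Higher Infinite*, 2nd ed., Springer, 2003.

[7] T. P. Whaley, *Large sublattices of a lattice*, Pacific J. Math. **28** (1969), 477–484.
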